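# A COUNTING PROOF OF THE COVARIANCE FORMULA FOR MINORS OF WISHART MATRICES

Claude

*Autonomous unpublished manuscript*

Drton, Massam and Olkin determined the expected product of any two minors of equal order of a standard Wishart matrix, and with it the covariance matrix of the compounds of any Wishart matrix. We give a short elementary proof of their formula. Once the indices shared by all four index sets are removed, the expectation is the number of maps in a set that can be counted directly. The formula then yields the variance of an arbitrary minor under an arbitrary scale matrix by a single expansion.

**1. Introduction.** Many Gaussian models constrain the covariance matrix by requiring some of its minors to vanish. Conditional independence is of this kind, and so are the tetrad relations of factor analysis. To test such a constraint one standardizes the corresponding sample minor, and to test several at once one needs the covariances of sample minors. The variance of a tetrad goes back to Wishart [13].

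Minors of all orders were treated by Drton, Massam and Olkin [4]. Their main result, Theorem 4.5 in [4], expresses the expected product of two minors of a standard Wishart matrix as a product of factorials. The proof, however, does not show why the answer is so simple. It writes both minors in terms of the Choleski factor, expands one of them as a sum over a subset and two permutations, and removes the terms of mean zero in a series of reductions that takes up most of their Appendix. We know of no other proof in the literature. Later work on products of minors has dealt with principal minors, either nested [7] or disjoint [6, 8].

In this paper we prove the theorem from two facts about a standard normal vector: a quadratic form in it has expectation equal to its trace, and its projection on a hyperplane is again standard normal. By the first fact, a vector that occurs exactly twice in the product of the minors may be replaced by a sum over coordinate vectors. Every nonzero term of the resulting sum equals $+1$, so the terms need only be counted. The second fact removes the vectors that occur four times. No triangular decomposition or expansion of a determinant is needed, and no result of [4] is assumed.

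The count replaces the long part of the original proof, namely Lemma 4.8 in [4]. It is in the tradition of the combinatorial evaluation of moments of random determinants by Fortet [5] and Nyquist, Rice and Riordan [11], which was carried over to Gram determinants by Dembo [2] and Beck [1]. The other two steps follow [4]. The sign change that identifies the vanishing moments is taken from their Proposition 3.4 and is due to Olkin and Rubin [12]. The removal of a shared index is the one-index case of their Lemma 4.7.

Section 2 sets out the two facts, and Section 3 contains the theorem and its proof. In Section 4, we deduce the variance formulas of [4], as corrected by Drton and Goia [3]. Section 5 comments on the scope of the argument.

**2. Gram matrices of normal vectors.** Let $x_1,\dots,x_r$ be independent standard normal vectors in $\mathbb R^n$. Their Gram matrix
$$
W=(\langle x_i,x_j\rangle)_{i,j\in[r]},\qquad [r]=\{1,\dots,r\},
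$$
has the standard Wishart distribution $\mathcal W_r(n,I_r)$. For ordered sets $I,J\subseteq[r]$ of equal size, $W_{I\times J}$ is the submatrix whose rows and columns are listed by $I$ and $J$. An empty determinant equals 1. We write
$$
(y)_k=y(y-1)\cdots(y-k+1),\qquad (y)_0=1.
$$

A determinant is linear in each row and each column. Hence, as a function of $x_i$, the minor $\det(W_{I\times J})$ is a homogeneous polynomial whose degree is the number of the sets $I,J$ that contain $i$. Degrees add when minors are multiplied. Degree two is handled by our first lemma, in which $e_1,\dots,e_n$ are the coordinate vectors of $\mathbb R^n$.

LEMMA 2.1. *Let $U\subseteq[r]$, and let $F(x_i:i\in U)$ be a quadratic form in each argument when the others are held fixed. Then*
$$
\mathrm E[F(x_i:i\in U)]=\sum_{h:U\to[n]}F(e_{h(i)}:i\in U).
$$

PROOF. For a standard normal vector $x$ and a fixed matrix $M$, we have $\mathrm E[x^TMx]=\operatorname{tr}(M)=\sum_k e_k^TMe_k$. By independence, this can be applied to one argument after another. □

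The second lemma is the simplest case of the classical result on Schur complements of Wishart matrices; compare [10], Theorem 3.2.10, and its repeated use in [7].

LEMMA 2.2. *Let $n\ge1$ and $i\in[r]$. There is a matrix $\tilde W\sim\mathcal W_{r-1}(n-1,I_{r-1})$, indexed by $[r]\setminus\{i\}$ and independent of $W_{ii}\sim\chi^2_n$, such that almost surely*
$$
\det(W_{I\times J})=W_{ii}\det(\tilde W_{(I\setminus i)\times(J\setminus i)})
$$
*whenever $i$ is listed first in both $I$ and $J$.*

PROOF. Clearing the first column by row operations gives the identity with $\tilde W_{jk}=W_{jk}-W_{ji}W_{ik}/W_{ii}$. This is the inner product of the projections of $x_j$ and $x_k$ on the hyperplane orthogonal to $x_i$. Given $x_i$, the projections of the other $r-1$ vectors are independent and standard normal in a space of dimension $n-1$. The conditional law of $\tilde W$ is thus $\mathcal W_{r-1}(n-1,I_{r-1})$, whatever the value of $x_i$. □

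**3. Products of minors of a standard Wishart matrix.** Let $I,J,K,L\subseteq[r]$ each have $m$ elements. We take $n\ge m$, since otherwise all minors of order $m$ are zero. Put
$$
\bar I=I\setminus J,\qquad \bar J=J\setminus I,\qquad \bar K=K\setminus L,\qquad \bar L=L\setminus K.
$$
The symmetric differences $I\triangle J$ and $K\triangle L$ agree exactly when every index lies in an even number of the four sets. In that case $I\cup J\cup K\cup L$ splits into seven blocks, some of which may be empty:

| Block | Definition | Lies in | Size |
|---|---|---|---|
| $C$ | $I\cap J\cap K\cap L$ | $I,J,K,L$ | $c$ |
| $A$ | $(I\cap J)\setminus(K\cap L)$ | $I,J$ | $a$ |
| $P$ | $\bar I\cap\bar K$ | $I,K$ | $p$ |
| $Q$ | $\bar I\cap\bar L$ | $I,L$ | $q$ |
| $Q'$ | $\bar J\cap\bar K$ | $J,K$ | $q$ |
| $P'$ | $\bar J\cap\bar L$ | $J,L$ | $p$ |
| $B$ | $(K\cap L)\setminus(I\cap J)$ | $K,L$ | $a$ |

The sizes pair up as shown because $|I|+|J|=|K|+|L|$ gives $|A|=|B|$, after which $|I|=|K|$ gives $|Q|=|Q'|$ and $|I|=|L|$ gives $|P|=|P'|$. Note that $m=c+a+p+q$.

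The sign of a minor depends on how its indices are listed. Given a total order on $[r]$, we write $A<B$ when each element of $A$ precedes each element of $B$, a condition that is void if either set is empty. Part (ii) of the following result is Theorem 4.5 in [4].

THEOREM 3.1. *Let $W\sim\mathcal W_r(n,I_r)$ with $n\ge m$.*

(i) *If $I\triangle J\ne K\triangle L$, then $\mathrm E[\det(W_{I\times J})\det(W_{K\times L})]=0$.*

(ii) *Suppose that $I\triangle J=K\triangle L$, and that the four sets are listed according to a total order on $[r]$ in which*
$$
A<\bar I<\bar J<B,\qquad P<Q,\qquad Q'<P'. \tag{3.1}
$$
*Then*
$$
\mathrm E[\det(W_{I\times J})\det(W_{K\times L})]=(n)_m\,(n+2)_c\,(n-m+a)_a\;p!\,q!. \tag{3.2}
$$

Listing the blocks as in the table always achieves (3.1). Any other listing of the four sets multiplies (3.2) by the signs of the four permutations involved, so the theorem gives all second moments.

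EXAMPLE 3.2. Let $m=2$. For $\det(W_{12\times13})\det(W_{24\times34})$ the blocks $A,P,P',B$ are $\{1\},\{2\},\{3\},\{4\}$, and the expectation is $n(n-1)^2$. For the product of tetrads $\det(W_{12\times34})\det(W_{13\times24})$ the same four singletons are $P,Q,Q',P'$, and the expectation is $n(n-1)$.

PROOF OF THEOREM 3.1. (i) Some index $i$ lies in an odd number of the four sets. Replacing $x_i$ by $-x_i$ preserves the joint distribution and negates the product.

(ii) We use induction on $c$.

*The case $c=0$.* By (3.1), the four lists are
$$
I=(A,P,Q),\qquad J=(A,Q',P'),\qquad K=(P,Q',B),\qquad L=(Q,P',B).
$$
Each index in $U=I\cup J\cup K\cup L$ occurs exactly twice, so Lemma 2.1 gives
$$
\mathrm E[\det(W_{I\times J})\det(W_{K\times L})]=\sum_{h:U\to[n]}\det(\Delta_{I\times J})\det(\Delta_{K\times L}), \tag{3.3}
$$
where $\Delta_{ij}=1$ if $h(i)=h(j)$ and $\Delta_{ij}=0$ otherwise.

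Suppose the term of $h$ is nonzero. Then $h$ is injective on each of $I,J,K,L$, as otherwise two rows or two columns would coincide. Also $h(I)\subseteq h(J)$, as otherwise a row would be zero. Thus $h(P)$ lies in $h(A)\cup h(Q')\cup h(P')$. It misses $h(A)$ by injectivity on $I$, and it misses $h(Q')$ by injectivity on $K$. Comparing sizes gives $h(P)=h(P')$. In the same way, injectivity on $I$ and $L$ gives $h(Q)=h(Q')$. Any two of the blocks $B,P,Q$ lie in a common list, so we have shown that
$$
\begin{gathered}
h\text{ is injective on }A\cup P\cup Q\text{ and on }B\cup P\cup Q,\\
h(P')=h(P),\qquad h(Q')=h(Q).
\end{gathered} \tag{3.4}
$$

Conversely, if (3.4) holds, then $G=\Delta_{P\times P'}$ and $H=\Delta_{Q\times Q'}$ are permutation matrices, and
$$
\Delta_{I\times J}=\begin{pmatrix}I_a&0&0\\0&0&G\\0&H&0\end{pmatrix},\qquad
\Delta_{K\times L}=\begin{pmatrix}0&G&0\\H^T&0&0\\0&0&I_a\end{pmatrix}.
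$$
Both determinants equal $(-1)^{pq}\det(G)\det(H)=\pm1$, so the term of $h$ is $1$.

Therefore (3.3) is the number of maps satisfying (3.4). There are $(n)_m$ choices for $h$ on $A\cup P\cup Q$, then $p!\,q!$ choices on $P'\cup Q'$, and then $(n-p-q)_a=(n-m+a)_a$ choices on $B$. This is (3.2).

*The case $c\ge1$.* Choose $i\in C$ and move it to the front of the total order. Each time $i$ passes an index $j$, one transposition occurs in every list that contains $j$. The number of such lists is even, so the product of the minors is unchanged. By Lemma 2.2, this product is $W_{ii}^2$ times an independent product of the same kind, in which $n,m,c$ have each dropped by one while $a,p,q$ and (3.1) are unaffected. Since $\mathrm E[W_{ii}^2]=n(n+2)$, the induction hypothesis gives the expectation
$$
n(n+2)\cdot(n-1)_{m-1}\,(n+1)_{c-1}\,(n-m+a)_a\;p!\,q!,
$$
which is (3.2). □

Taking $K=I$ and $L=J$, so that $a=q=0$, we obtain the second moment in Theorem 4.4 of [4],
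$$
\mathrm E[\det(W_{I\times J})^2]=(n)_m\,(n+2)_c\,(m-c)!,\qquad c=|I\cap J|. \tag{3.5}
$$

The passage to a general scale matrix is the same as in [4]. Let $M^{(m)}$ denote the $m$th compound of a matrix $M$, that is, the matrix of its minors of order $m$. Write $\mathrm{Cov}[Z]=\mathrm E[Z\otimes Z]-\mathrm E[Z]\otimes\mathrm E[Z]$ for a random matrix $Z$.

COROLLARY 3.3. *Let $S\sim\mathcal W_r(n,\Sigma)$ with $\Sigma$ positive definite, and let $R=(\Sigma^{1/2})^{(m)}$. Then $\mathrm E[S^{(m)}]=(n)_m\Sigma^{(m)}$ and*
$$
\mathrm{Cov}[S^{(m)}]=(R\otimes R)\,\mathrm E[W^{(m)}\otimes W^{(m)}]\,(R\otimes R)-(n)_m^2\,\Sigma^{(m)}\otimes\Sigma^{(m)},
$$
*where the entries of $\mathrm E[W^{(m)}\otimes W^{(m)}]$ are given by Theorem 3.1.*

PROOF. If $I\ne J$, then $\det(W_{I\times J})$ is linear in some $x_i$ and has mean zero. By Lemma 2.1, $\mathrm E[\det(W_{I\times I})]$ is the number $(n)_m$ of injections $I\to[n]$. Thus $\mathrm E[W^{(m)}]$ is $(n)_m$ times the identity. We may take $S=\Sigma^{1/2}W\Sigma^{1/2}$. The Binet–Cauchy identity $(MN)^{(m)}=M^{(m)}N^{(m)}$ then gives $S^{(m)}=RW^{(m)}R$ and $R^2=\Sigma^{(m)}$, and both claims follow. □

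**4. Variances under a general scale matrix.** For a single minor one wants a formula free of matrix square roots. In [4], Section 5, principal, off-diagonal and general minors are treated in turn, with the help of a result on noncentral Wishart determinants. Hotelling's canonical variates [9] let us read off all three cases from Theorem 3.1.

Abbreviate $\Sigma_{I\times J}$ to $\Sigma_{IJ}$. For any $I,J\subseteq[r]$ of size $m$, define $d_0,\dots,d_m$ by
$$
D(t)=\det\begin{pmatrix}\Sigma_{II}&\Sigma_{IJ}\\(1-t)\Sigma_{JI}&\Sigma_{JJ}\end{pmatrix}=\sum_{k=0}^m d_kt^k.
$$

THEOREM 4.1. *If $S\sim\mathcal W_r(n,\Sigma)$ with $n\ge m$, then $d_m=\det(\Sigma_{IJ})^2$ and*
$$
\mathrm{Var}[\det(S_{IJ})]=(n)_m\sum_{k=0}^m(m-k)!\,(n+2)_k\,d_k-(n)_m^2\,d_m.
$$

PROOF. A singular value decomposition of $\Sigma_{II}^{-1/2}\Sigma_{IJ}\Sigma_{JJ}^{-1/2}$ provides matrices $M$ and $N$ with
$$
M\Sigma_{II}M^T=N\Sigma_{JJ}N^T=I_m,\qquad M\Sigma_{IJ}N^T=\operatorname{diag}(\rho_1,\dots,\rho_m).
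$$
The $\rho_i$ are nonnegative correlations and so lie in $[0,1]$. Put $\gamma=\det(MN)^{-2}$ and, for $T\subseteq[m]$,
$$
w_T=\prod_{i\in T}\rho_i\prod_{i\in[m]\setminus T}\sqrt{1-\rho_i^2}.
$$
Then $D(t)=\gamma\prod_i(1-\rho_i^2+t\rho_i^2)$. Hence $d_k=\gamma\sum_{|T|=k}w_T^2$, and in particular $d_m=\det(\Sigma_{IJ})^2$.

Write $S=YY^T$, where the columns of $Y$ are independent $\mathcal N_r(0,\Sigma)$ vectors, and let $Y_I$ consist of the rows listed in $I$. A comparison of covariances shows that the rows of $MY_I$ and $NY_J$ are jointly distributed as
$$
x_i\qquad\text{and}\qquad\rho_ix_i+\sqrt{1-\rho_i^2}\,x_{m+i},\qquad i\in[m],
$$
for independent standard normal $x_1,\dots,x_{2m}\in\mathbb R^n$. Let $W$ be the Gram matrix of these $2m$ vectors. By linearity in the columns,
$$
\det(MS_{IJ}N^T)\sim\sum_{T\subseteq[m]}w_T\det(W_{[m]\times J_T}),
$$
where the $i$th element of $J_T$ is $i$ if $i\in T$ and $m+i$ otherwise. The sets $[m]\triangle J_T$ are distinct, so the cross terms in the second moment vanish by Theorem 3.1(i). Since $[m]\cap J_T=T$, formula (3.5) gives
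$$
\mathrm E[\det(S_{IJ})^2]=\gamma\sum_{T\subseteq[m]}w_T^2\,(n)_m\,(n+2)_{|T|}\,(m-|T|)!.
$$
It remains to group the terms by $|T|$ and to subtract the square of the mean $(n)_m\det(\Sigma_{IJ})$. □

To recover the published form of this result, let $C=I\cap J$ and $c=|C|$. Let $\Gamma$ be the conditional covariance matrix of the variables in $\bar I\cup\bar J$ given those in $C$, and let $\Gamma^{\bar I\bar J}$ be the $\bar I\times\bar J$ block of $\Gamma^{-1}$.

COROLLARY 4.2 ([3, 4]). *Under the assumptions of Theorem 4.1,*
$$
\begin{aligned}
\mathrm{Var}[\det(S_{IJ})]={}&(n)_m\{(n+2)_m-(n)_m\}\det(\Sigma_{IJ})^2\\
&+(n)_m\det(\Sigma_{CC})^2\det(\Gamma)\sum_{k=0}^{m-c-1}(m-c-k)!\,(n+2)_{c+k}\,(-1)^k\operatorname{tr}\{(\Gamma_{\bar J\bar I}\Gamma^{\bar I\bar J})^{(k)}\}.
\end{aligned}
$$

PROOF. List $C$ first in both $I$ and $J$, and replace the variables in $\bar I$ and $\bar J$ by their residuals from regression on those in $C$. These operations leave $D(t)$ unchanged and make each of its four blocks block-diagonal. Therefore
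$$
\begin{aligned}
D(t)&=t^c\det(\Sigma_{CC})^2\det\begin{pmatrix}\Gamma_{\bar I\bar I}&\Gamma_{\bar I\bar J}\\(1-t)\Gamma_{\bar J\bar I}&\Gamma_{\bar J\bar J}\end{pmatrix}\\
&=t^c\det(\Sigma_{CC})^2\det(\Gamma)\det(I_{m-c}-t\,\Gamma_{\bar J\bar I}\Gamma^{\bar I\bar J}).
\end{aligned}
$$
The second equality holds because multiplying the displayed block matrix on the right by $\Gamma^{-1}$ makes it block-triangular. Now read off the $d_k$ from $\det(I_{m-c}-tZ)=\sum_k(-t)^k\operatorname{tr}(Z^{(k)})$ and apply Theorem 4.1. □

The cases $c=m$ and $c=0$ are Propositions 5.1 and 5.5 in [4]. The general case is their Theorem 5.7 as corrected in [3], with the subscripts under the trace ordered as in [4].

EXAMPLE 4.3. For a tetrad, $m=2$ and $c=0$. Here $d_0=\det(\Gamma)$, $d_2=\det(\Sigma_{IJ})^2$ and $d_0+d_1+d_2=D(1)=\det(\Sigma_{II})\det(\Sigma_{JJ})$. Theorem 4.1 becomes Wishart's formula [13],
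$$
\mathrm{Var}[\det(S_{IJ})]=n(n-1)\{(n+2)\det(\Sigma_{II})\det(\Sigma_{JJ})-n\det(\Gamma)+3n\det(\Sigma_{IJ})^2\}.
$$

**5. Conclusion.** The proof of Theorem 3.1 accounts for each factor in (3.2). The factor $(n+2)_c$ comes from the fourth moments of the lengths of the shared vectors, and the others count injections and bijections. It also shows where normality enters. Lemma 2.1 requires only that the $x_i$ be independent with $\mathrm E[x_ix_i^T]=I_n$. When $I\cap J\cap K\cap L$ is empty, (3.2) therefore holds for the Gram matrix of any such vectors.

Finally, nothing is lost by working with integer degrees of freedom. The Laplace transform of $\mathcal W_r(n,\Sigma)$ is $\det(I_r+2\Theta\Sigma)^{-n/2}$, and differentiation at $\Theta=0$ shows that every moment of the entries is a polynomial in $n$. Our moment formulas are also polynomials in $n$ and hold for all integers $n\ge m$. They thus hold for every real $n$ for which the Wishart distribution exists.
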